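# Credit Deficits: A Single-Path Proof of Adequacy for Error Credits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eris is a separation logic in which a resource, called error credits, bounds the probability that a higher-order probabilistic program fails. Its adequacy theorem was originally proved by extracting an error bound from every successor of a configuration and composing these bounds. We give a simpler proof that follows only one successor. If the budget is smaller than the true probability of failure, then it remains smaller on some branch, however the credits are redistributed. Following that branch leads to a contradiction. One preservation lemma then yields the bound on wrong results, the bound on stuck executions, total adequacy, and almost-sure termination. The proof covers the full model of Eris, including step-indexing, invariants, and presampling tapes.

## 1 Introduction

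Many randomized algorithms are allowed to fail, provided that they do so rarely. Eris, introduced by Aguirre et al. [1], is a program logic for proving such guarantees about programs with higher-order functions and higher-order store. It extends Iris [7] with an assertion $\mathsf{cr}(\varepsilon)$ that represents $\varepsilon$ *error credits*. At a random choice, a proof may redistribute its credits among the outcomes as long as their mean does not grow. An outcome that receives a whole credit needs no further proof.

The central result about Eris is *adequacy*: a program verified with $\varepsilon$ credits fails with probability at most $\varepsilon$. The original proof [1, §6.2] assembles this bound from the whole execution tree. An induction hypothesis provides a bound for each successor of a configuration, each under a stack of Iris modalities. These bounds are brought under a common stack and combined by a composition lemma for the probability monad. A second argument of the same kind treats total correctness. Lohse et al. [9] recently gave a more abstract proof for a fragment without step-indexing or tapes. It also accounts for all execution paths at once.

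In this paper we show that one path suffices.

**Following a deficit.** Consider the program $\mathsf{rand}\ 1+\mathsf{rand}\ 1$, which adds two random bits, and the postcondition that the result is nonzero. The probability of failure is $1/4$. Suppose that someone claims to have a proof from $1/5$ credits.

If the first bit is $0$, the proof has at most $2/5$ credits, while failure now has probability $1/2$. If the second bit is also $0$, the proof has at most $4/5$ credits, while failure is certain. The proof cannot discard this branch, so it must establish $0\neq0$.

We say that a proof has a *deficit* when its budget is below the probability of failure. Both quantities are averaged over the outcomes of a step, so some outcome always inherits the deficit. This outcome is selected in the meta-logic. Inside Iris, what remains is an ordinary preservation argument along one execution, as for a language without probabilities.

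**Contributions.** We give a complete proof of the adequacy theorems of [1], for the same model and without additional hypotheses. It simplifies the earlier argument in three ways.

- Error bounds are never composed. One pointwise inequality (Lemma 4.3) replaces the composition lemma.
- The quantifier over successors is instantiated once per step. No law for commuting it with the later or update modalities is needed.
- Wrong results, stuck executions, and nontermination are handled by the same lemma (Lemma 4.2).

We assume only standard facts about Iris, listed in §3.2, none of which concerns probability. In particular, we prove the property of presampling that we need (Lemma 4.1).

**Outline.** We recall the language in §2, and the theorems and the model in §3. The proof is in §4. We discuss related work in §5 and conclude in §6.

## 2 Preliminaries and the Language

### 2.1 Probabilities

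A *distribution* on a countable set $A$ is a function $\mu:A\to[0,1]$ whose sum, or *mass*, is at most $1$. For $f:A\to\mathbb R_{\ge0}$ we write $\mathbb E_\mu[f]=\sum_a\mu(a)f(a)$. For a predicate $P$ with indicator function $\mathbf 1_P$, we write $\Pr_\mu[P]=\mathbb E_\mu[\mathbf 1_P]$. Error budgets $\varepsilon$ are always nonnegative reals.

### 2.2 Operational Semantics and Presampling Tapes

The language of [1] is an ML-like language with recursion, higher-order references, uniform sampling, and the presampling tapes of Clutch [5]. A *configuration* $\rho=(e,\sigma)$ consists of an expression and a state. A state consists of a heap and a finite map from labels $\iota$ to *tapes*. A tape consists of a bound $N$ and a finite list over $\{0,\dots,N\}$.

A configuration whose expression is not a value is either *stuck*, in which case $\mathrm{step}(\rho)$ is the zero distribution, or *reducible*. A reducible configuration has the form $(K[r],\sigma)$ for an evaluation context $K$ and a redex $r$. The distribution $\mathrm{step}(\rho)$ is obtained by reducing $r$ as follows.

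- $\mathsf{rand}\ N$ returns a uniform element of $\{0,\dots,N\}$ and leaves the state unchanged.
- $\mathsf{rand}\ N\ \iota$ requires $\iota$ to be allocated. If that tape is nonempty and has bound $N$, its head is removed and returned. Otherwise the redex behaves like $\mathsf{rand}\ N$.
- $\mathsf{tape}\ N$ allocates an empty tape with bound $N$. Its fresh label is determined by the set of labels in use.
- Every other redex is deterministic, and neither inspects nor changes the tapes.

Thus $\mathrm{step}(\rho)$ has finite support, and has mass $1$ when $\rho$ is reducible. Reducibility does not depend on the lists stored on the tapes. We use no other facts about the language.

The distribution of values returned within $n$ steps, and the probability of getting stuck within $n$ steps, are

$$
\mathrm{exec}_n(\rho)=
\begin{cases}
\text{the point mass at }v&\text{if }\rho=(v,\sigma)\text{ for a value }v,\\
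0&\text{otherwise, if }n=0,\\
\sum_{\rho'}\mathrm{step}(\rho)(\rho')\cdot\mathrm{exec}_{n-1}(\rho')&\text{otherwise,}
\end{cases}
$$

$$
\mathrm{stuck}_n(\rho)=
\begin{cases}
1&\text{if }\rho\text{ is stuck},\\
\mathbb E_{\mathrm{step}(\rho)}[\mathrm{stuck}_{n-1}]&\text{if }\rho\text{ is reducible and }n>0,\\
0&\text{otherwise.}
\end{cases}
$$

Both are nondecreasing in $n$, and we write $\mathrm{exec}(\rho)$ and $\mathrm{stuck}(\rho)$ for their limits. By monotone convergence, $\Pr_{\mathrm{exec}_n(\rho)}[P]$ tends to $\Pr_{\mathrm{exec}(\rho)}[P]$ for every $P$.

The logic can also *presample*, that is, extend a tape without running the program. Suppose $\iota$ is allocated in $\rho$ with bound $N$. We write $\rho\oplus_\iota k$ for the result of appending $k$ to that tape, and $\mathrm{pre}_\iota(\rho)$ for the distribution of $\rho\oplus_\iota k$ when $k$ is uniform in $\{0,\dots,N\}$.

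## 3 The Eris Logic and Its Model

Eris has partial Hoare triples $\{P\}\,e\,\{Q\}$ and total Hoare triples $\langle P\rangle\,e\,\langle Q\rangle$. Fix a meta-level predicate $\phi$ on values. The following results are due to Aguirre et al. [1, §3 and §5.1]. We prove them in §4, after recalling the model.

**Theorem 3.1 (Adequacy).** *If $\vdash\{\mathsf{cr}(\varepsilon)\}\,e\,\{\phi\}$, then for every state $\sigma$,*
$$\Pr\nolimits_{\mathrm{exec}(e,\sigma)}[\neg\phi]+\mathrm{stuck}(e,\sigma)\le\varepsilon .$$

The statement in [1] bounds each of the two summands by $\varepsilon$, so it follows from this one.

**Theorem 3.2 (Total Adequacy).** *If $\vdash\langle\mathsf{cr}(\varepsilon)\rangle\,e\,\langle\phi\rangle$, then $\Pr_{\mathrm{exec}(e,\sigma)}[\phi]\ge1-\varepsilon$ for every state $\sigma$.*

**Theorem 3.3 (Almost-Sure Termination).** *If $\vdash\langle\mathsf{cr}(\varepsilon')\rangle\,e\,\langle\phi\rangle$ for all $\varepsilon'>\varepsilon$, then $\Pr_{\mathrm{exec}(e,\sigma)}[\phi]\ge1-\varepsilon$ for every state $\sigma$.*

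### 3.1 Weakest Preconditions and the Graded Lifting Modality

We use the full definitions from [1, Appendix A]. We write $\triangleright$ for the later modality, and $\Rrightarrow_{A,B}$ for the fancy update from mask $A$ to mask $B$. Meta-level propositions are silently embedded as pure Iris propositions.

Let
$$I(\sigma,\varepsilon)\triangleq S(\sigma)*\mathsf{cr}_\bullet(\varepsilon).$$
Here $S(\sigma)$ is authoritative ownership of the heap and tapes of $\sigma$. The assertions $\mathsf{cr}_\bullet$ and $\mathsf{cr}$ are authoritative and fragmental ownership in the algebra $(\mathbb R_{\ge0},+)$, whose valid elements are those below $1$.

The recursive definition of the weakest precondition changes neither the mask nor the postcondition, so we fix them to be $\top$ and $\phi$. Let $M$ be either $\triangleright$ or the identity modality $\mathrm{id}$. For an Iris predicate $X$ on expressions, put

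$$
W_M(X)(e)\triangleq
\begin{cases}
\Rrightarrow_{\top,\top}\phi(e)&\text{if }e\text{ is a value},\\
\forall\sigma,\varepsilon.\ I(\sigma,\varepsilon)\mathrel{-\!\!*}\ \Rrightarrow_{\top,\emptyset}\mathrm{GLM}((e,\sigma),\varepsilon,Z_{M,X})&\text{otherwise,}
\end{cases}
$$

where
$$Z_{M,X}((e',\sigma'),\varepsilon')\triangleq M\Rrightarrow_{\emptyset,\top}\big(I(\sigma',\varepsilon')*X(e')\big).$$

The partial weakest precondition $\mathsf{wp}$ is the guarded fixed point of $W_\triangleright$. The total one, $\mathsf{twp}$, is the least fixed point of $W_{\mathrm{id}}$. The triples with precondition $P$ are $\Box(P\mathrel{-\!\!*}\mathsf{wp}(e))$ and $\Box(P\mathrel{-\!\!*}\mathsf{twp}(e))$, respectively.

The *graded lifting modality* $\mathrm{GLM}(-,-,Z)$ is the least Iris predicate closed under the two rules below. In both, $R$ is a meta-level predicate on configurations, and $\mathcal E$ is a bounded function from configurations to $\mathbb R_{\ge0}$.

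$$
\frac{\begin{array}{c}
\rho\text{ reducible}\qquad \Pr_{\mathrm{step}(\rho)}[\neg R]+\mathbb E_{\mathrm{step}(\rho)}[\mathcal E]\le\varepsilon\\
\forall\rho'.\ R(\rho')\mathrel{-\!\!*}\big(\mathcal E(\rho')\ge1\ \lor\ Z(\rho',\mathcal E(\rho'))\big)
\end{array}}{\mathrm{GLM}(\rho,\varepsilon,Z)}\quad\text{(step-exp)}
$$

$$
\frac{\begin{array}{c}
\rho\text{ reducible}\qquad\iota\text{ allocated in }\rho\qquad \Pr_{\mathrm{pre}_\iota(\rho)}[\neg R]+\mathbb E_{\mathrm{pre}_\iota(\rho)}[\mathcal E]\le\varepsilon\\
\forall\rho'.\ R(\rho')\mathrel{-\!\!*}\big(\mathcal E(\rho')\ge1\ \lor\ \mathrm{GLM}(\rho',\mathcal E(\rho'),Z)\big)
\end{array}}{\mathrm{GLM}(\rho,\varepsilon,Z)}\quad\text{(statestep-exp)}
$$

We have made two notational changes. The premises $\Pr[\neg R]\le\varepsilon_1$ and $\varepsilon_1+\mathbb E[\mathcal E]\le\varepsilon$ of [1] are merged by eliminating $\varepsilon_1$. The second rule ranges over configurations instead of states, which is equivalent because presampling leaves the expression unchanged.

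### 3.2 Facts about Iris

Besides the usual rules for the connectives, we use the following standard facts [7, 13]. As usual, a statement $\vdash P$ is understood to hold for every choice of ghost names.

- **Modalities.** Fancy updates and $\triangleright$ are monotone, and $\Rrightarrow_{A,B}\Rrightarrow_{B,C}P\vdash\ \Rrightarrow_{A,C}P$.
- **Induction.** If $F$ is monotone and $F(X)$ entails $X$ pointwise, then the least fixed point of $F$ entails $X$ pointwise.
- **Allocation.** Valid ghost state can be allocated under $\Rrightarrow_{\top,\top}$. In particular, for any $\sigma$ and any $\varepsilon<1$, we can obtain $I(\sigma,\varepsilon)*\mathsf{cr}(\varepsilon)$ for some ghost names.
- **Consistency.** There is no $n\ge0$ for which $\vdash\ \Rrightarrow_{\top,\top}(\Rrightarrow_{\top,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top})^n\,\mathsf{False}$.

The last fact is the soundness theorem of the Iris base logic, in its form for fancy updates. The proof in [1] also rests on that theorem.

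## 4 Adequacy via Deficits

### 4.1 The Probability of Failure

For a function $f$ from configurations to $[0,1]$, define another such function by

$$
(Tf)(\rho)\triangleq
\begin{cases}
\mathbf 1_{\neg\phi}(v)&\text{if }\rho=(v,\sigma)\text{ for a value }v,\\
1&\text{if }\rho\text{ is stuck},\\
\mathbb E_{\mathrm{step}(\rho)}[f]&\text{if }\rho\text{ is reducible.}
\end{cases}
$$

Iterating $T$ from the constant $0$ counts unfinished runs as successes. Iterating it from the constant $1$ counts them as failures:

$$(T^{n+1}0)(\rho)=\Pr\nolimits_{\mathrm{exec}_n(\rho)}[\neg\phi]+\mathrm{stuck}_n(\rho),\tag{1}$$

$$(T^{n+1}1)(\rho)=1-\Pr\nolimits_{\mathrm{exec}_n(\rho)}[\phi].\tag{2}$$

Indeed, by the definitions in §2.2, the right-hand sides equal $T0$ and $T1$ when $n=0$, and increasing $n$ by one applies $T$ to them. For (2) this uses that a step from a reducible configuration has mass $1$.

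Call a function $f$ from configurations to $[0,1]$ *balanced* if $f(\rho)=\mathbb E_{\mathrm{pre}_\iota(\rho)}[f]$ whenever $\iota$ is allocated in $\rho$. Constant functions are balanced. By the next lemma, so are all the functions $T^n0$ and $T^n1$.

**Lemma 4.1 (Presampling).** *If $f$ is balanced, then so is $Tf$.*

*Proof.* Let $\iota$ be allocated in $\rho$ with bound $N$. Write $\oplus$ for $\oplus_\iota$, and $\mathbb E_k$ for the average over $k\in\{0,\dots,N\}$. We must show that $\mathbb E_k\,(Tf)(\rho\oplus k)=(Tf)(\rho)$. If $\rho$ is not reducible, every term of the average equals $(Tf)(\rho)$.

If $\rho=(K[\mathsf{rand}\ N\ \iota],\sigma)$ and the tape $\iota$ is empty, then $\rho\oplus k$ steps deterministically to $(K[k],\sigma)$. Both sides then equal $\mathbb E_k\,f(K[k],\sigma)$.

Any other step either ignores the list on $\iota$ or removes a head that is already present in $\rho$. It therefore commutes with appending $k$, and

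$$\mathbb E_k\,(Tf)(\rho\oplus k)=\mathbb E_{\rho'\sim\mathrm{step}(\rho)}\,\mathbb E_k\,f(\rho'\oplus k)=\mathbb E_{\rho'\sim\mathrm{step}(\rho)}\,f(\rho')=(Tf)(\rho).\qquad∎$$

### 4.2 Preservation of Deficits and Partial Adequacy

A *deficit* with respect to $f$ is ownership of a state together with a budget that falls short of $f$:

$$D_f(e)\triangleq\exists\sigma,\varepsilon.\ \big(\varepsilon<f(e,\sigma)\big)*I(\sigma,\varepsilon).$$

All three theorems follow from the fact that a deficit survives one unfolding of the weakest precondition.

**Lemma 4.2 (Preservation).** *Let $f$ be balanced and $M\in\{\triangleright,\mathrm{id}\}$. For all $X$ and $e$,*
$$D_{Tf}(e)*W_M(X)(e)\ \vdash\ \Rrightarrow_{\top,\emptyset}M\Rrightarrow_{\emptyset,\top}\exists e'.\ D_f(e')*X(e').$$

We first derive adequacy from the lemma.

*Proof of Theorem 3.1.* Let $A_m\triangleq\exists e'.\ D_{T^m0}(e')*\mathsf{wp}(e')$. Budgets are nonnegative, so $A_0\vdash\mathsf{False}$. Since $\mathsf{wp}$ is a fixed point of $W_\triangleright$, Lemma 4.2 gives
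$$A_{m+1}\vdash\ \Rrightarrow_{\top,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top}A_m.$$
Hence $A_n\vdash(\Rrightarrow_{\top,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top})^n\,\mathsf{False}$ for every $n$.

Suppose that the conclusion of the theorem fails for some $\sigma$. By (1), there is an $n$ with $\varepsilon<(T^n0)(e,\sigma)\le1$. Allocate $I(\sigma,\varepsilon)*\mathsf{cr}(\varepsilon)$. The first conjunct gives $D_{T^n0}(e)$, and the assumed triple turns the second into $\mathsf{wp}(e)$. We have obtained $A_n$ under $\Rrightarrow_{\top,\top}$, which contradicts consistency. ∎

To prove Lemma 4.2 we must find an outcome that inherits the deficit. The following observation provides it.

**Lemma 4.3 (Averaging).** *Let $\mu$ be a distribution on $A$, let $R$ be a predicate on $A$, and let $\mathcal E:A\to\mathbb R_{\ge0}$ and $h:A\to[0,1]$. If*
$$\Pr\nolimits_\mu[\neg R]+\mathbb E_\mu[\mathcal E]<\mathbb E_\mu[h],$$
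*then some $a$ satisfies both $R(a)$ and $\mathcal E(a)<h(a)$.*

*Proof.* Otherwise $h\le\mathbf 1_{\neg R}+\mathcal E$ pointwise, and taking expectations contradicts the hypothesis. ∎

*Proof of Lemma 4.2.* Write $Z$ for $Z_{M,X}$, and let
$$C\triangleq\exists\rho',\varepsilon'.\ \big(\varepsilon'<f(\rho')\big)*Z(\rho',\varepsilon').$$
We first show, by induction on $\mathrm{GLM}$, that for all $\rho$ and $\varepsilon$,

$$\mathrm{GLM}(\rho,\varepsilon,Z)\ \vdash\ \big(\varepsilon<(Tf)(\rho)\big)\mathrel{-\!\!*}C.\tag{3}$$

Assume $\varepsilon<(Tf)(\rho)$. This assumption is pure, as are all premises of the two rules except the last. We may therefore apply Lemma 4.3 in the meta-logic.

- *Case step-exp.* Since $\rho$ is reducible, $(Tf)(\rho)=\mathbb E_{\mathrm{step}(\rho)}[f]$. Lemma 4.3 gives $\rho'$ with $R(\rho')$ and $\mathcal E(\rho')<f(\rho')\le1$. Instantiate the last premise at $\rho'$. Its left disjunct is false, so we obtain $Z(\rho',\mathcal E(\rho'))$, and hence $C$.

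- *Case statestep-exp.* By Lemma 4.1, $(Tf)(\rho)=\mathbb E_{\mathrm{pre}_\iota(\rho)}[Tf]$. Lemma 4.3 gives $\rho'$ with $R(\rho')$ and $\mathcal E(\rho')<(Tf)(\rho')\le1$. Instantiate the last premise at $\rho'$. Its left disjunct is again false, so we obtain the induction hypothesis $\big(\mathcal E(\rho')<(Tf)(\rho')\big)\mathrel{-\!\!*}C$, and hence $C$.

Now open $D_{Tf}(e)$ to obtain $I(\sigma,\varepsilon)$ with $0\le\varepsilon<(Tf)(e,\sigma)$.

If $e$ is a value, this inequality forces $\neg\phi(e)$. Then $W_M(X)(e)$ entails $\Rrightarrow_{\top,\top}\mathsf{False}$, from which the goal follows by composing updates.

Otherwise, apply $W_M(X)(e)$ to $I(\sigma,\varepsilon)$ and use (3) to obtain $\Rrightarrow_{\top,\emptyset}C$. Unfolding $C$ gives $e',\sigma',\varepsilon'$ with $\varepsilon'<f(e',\sigma')$, together with
$$M\Rrightarrow_{\emptyset,\top}\big(I(\sigma',\varepsilon')*X(e')\big).$$
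By the pure inequality, $I(\sigma',\varepsilon')\vdash D_f(e')$. The goal follows by monotonicity of the modalities. ∎

### 4.3 Total Adequacy and Almost-Sure Termination

For total correctness we apply the same lemma to a fixed point of $T$.

*Proof of Theorem 3.2.* Let $g(\rho)\triangleq1-\Pr_{\mathrm{exec}(\rho)}[\phi]$. By (2), $g$ is the pointwise limit of the balanced functions $T^n1$. The sums in the definitions of $T$ and of balance are finite, so $g$ is balanced and $Tg=g$.

Put $X(e_0)\triangleq D_g(e_0)\mathrel{-\!\!*}\ \Rrightarrow_{\top,\top}\mathsf{False}$. For every $e_0$, Lemma 4.2 gives

$$D_g(e_0)*W_{\mathrm{id}}(X)(e_0)\ \vdash\ \Rrightarrow_{\top,\top}\exists e'.\ D_g(e')*X(e')\ \vdash\ \Rrightarrow_{\top,\top}\mathsf{False}.$$

Thus $W_{\mathrm{id}}(X)$ entails $X$, and by induction $\mathsf{twp}$ entails $X$.

Suppose $\varepsilon<g(e,\sigma)$. Then $\varepsilon<1$, so we can allocate $I(\sigma,\varepsilon)*\mathsf{cr}(\varepsilon)$. With the assumed triple, this yields $D_g(e)*\mathsf{twp}(e)$, and hence $\vdash\ \Rrightarrow_{\top,\top}\mathsf{False}$. This contradicts consistency, so $g(e,\sigma)\le\varepsilon$. ∎

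*Proof of Theorem 3.3.* Apply Theorem 3.2 to each $\varepsilon'>\varepsilon$, and let $\varepsilon'$ decrease to $\varepsilon$. ∎

## 5 Related Work

**Adequacy for error credits.** The logic, its model, and the theorems proved here are due to Aguirre et al. [1]. Li et al. [8] extend error credits to concurrent programs. De Medeiros et al. [3] adapt the step-indexed soundness proof of Eris to support further rules, which they use to verify exact samplers. We do not treat those extensions.

The closest alternative proof is that of Lohse et al. [9, §2.2], who also bound wrong results and stuck executions jointly. They introduce a modality that distributes resources over probabilistic branches. Using laws for fusing and reindexing this modality, they distribute the initial credits over all paths of length at most $n$. Their framework applies to many logics besides Eris, but its Eris instance omits step-indexing, higher-order ghost state, and tapes. For the weakest precondition of their §2.2, our argument reduces to applying Lemma 4.3 at most $n$ times. It needs neither distributions over paths nor a fusion law.

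**Iris and presampling.** Iterating a preservation lemma along one execution is the standard way to prove adequacy for non-probabilistic Iris [7]. The deficit assertion makes that method available for Eris. Hostert et al. [6] study the converse property, completeness, for Iris-based logics.

Tapes come from Clutch [5], whose erasure theorem says that presampling does not change the distribution of results. Lemma 4.1 is a one-step, real-valued form of that theorem and rests on the same idea.

**Averaging arguments and fixed points.** Choosing one outcome at a time so as to maintain an inequality between conditional expectations is the *method of conditional expectations*, which goes back to Erdős and Selfridge [4]; see also [2]. The same device appears in game-theoretic probability, where outcomes are chosen so that a gambler's capital does not grow [11]. The operator $T$ is a one-step expectation transformer in the tradition of [10], and Wang et al. [12] characterize the probability of an assertion violation as a least fixed point of such an operator. Our contribution is to use these ideas to select a single path through a step-indexed weakest precondition.

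## 6 Conclusions and Future Work

Adequacy of Eris follows from one invariant: a budget below the probability of failure stays below it on some branch. Maintaining this invariant takes an averaging inequality and a one-step property of tapes, and the same preservation lemma serves both partial and total correctness.

The proof given here has not been mechanized, and adding it to the existing formalization is a natural next step. It would also be useful to know whether deficits give equally short proofs for concurrent error credits, where a scheduler takes part in choosing the path, and for credits that bound expected cost.

## References

[1] A. Aguirre, P. G. Haselwarter, M. de Medeiros, K. H. Li, S. O. Gregersen, J. Tassarotti, and L. Birkedal. Error Credits: Resourceful Reasoning about Error Bounds for Higher-Order Probabilistic Programs. *Proc. ACM Program. Lang.* 8 (ICFP), Article 246, 2024. Full version: arXiv:2404.14223.

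[2] N. Alon and J. H. Spencer. *The Probabilistic Method*, 4th edition. Wiley, 2016.

[3] M. de Medeiros, P. Liu, K. H. Li, A. Aguirre, L. Birkedal, and J. Tassarotti. Verifying Exact Samplers for Continuous Distributions with a Discrete Program Logic. arXiv:2605.13526.

[4] P. Erdős and J. L. Selfridge. On a Combinatorial Game. *J. Combin. Theory Ser. A* 14, 298–301, 1973.

[5] S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Asynchronous Probabilistic Couplings in Higher-Order Separation Logic. *Proc. ACM Program. Lang.* 8 (POPL), Article 26, 2024.

[6] J. Hostert, Z. Zhang, P. Liu, S. O. Gregersen, R. Jung, and J. Tassarotti. Completeness of Iris-Based Program Logics. ICFP, 2026.

[7] R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, and D. Dreyer. Iris from the Ground Up: A Modular Foundation for Higher-Order Concurrent Separation Logic. *J. Funct. Program.* 28, e20, 2018.

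[8] K. H. Li, A. Aguirre, S. O. Gregersen, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Modular Reasoning about Error Bounds for Concurrent Probabilistic Programs. *Proc. ACM Program. Lang.* 9 (ICFP), Article 245, 2025.

[9] J. Lohse, P. Liu, D. Dreyer, D. Garg, and E. D'Osualdo. Probabilistic Resource Algebras. arXiv:2612.44765.

[10] C. Morgan, A. McIver, and K. Seidel. Probabilistic Predicate Transformers. *ACM Trans. Program. Lang. Syst.* 18(3), 325–353, 1996.

[11] G. Shafer and V. Vovk. *Probability and Finance: It's Only a Game!* Wiley, 2001.

[12] J. Wang, Y. Sun, H. Fu, K. Chatterjee, and A. K. Goharshady. Quantitative Analysis of Assertion Violations in Probabilistic Programs. PLDI, 1171–1186, 2021.

[13] The Iris 4.5 Reference. https://plv.mpi-sws.org/iris/appendix-4.5.pdf, 2026.
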